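\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,lined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\prox}{\operatorname{prox}}
\setlist[enumerate]{label=(\textit{\roman*})}

\begin{document}

\title{Oscillation is necessary to accelerate first order methods under a quadratic functional growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Accelerated first order methods do not decrease the objective function monotonically, and restart schemes were introduced to suppress the resulting oscillations. This paper shows that the oscillations cannot be suppressed without losing the acceleration, and determines the order of the loss. Consider smooth convex problems that satisfy a quadratic functional growth condition with condition number $\kappa$. If at most $m$ oracle calls may increase the objective, then the number of calls needed to reduce the optimality gap by a factor $\epsilon$ is of order
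\[
\frac{\kappa\ln^2(1/\epsilon)}{m+\ln(1/\epsilon)}+\sqrt{\kappa}\,\ln(1/\epsilon).
\]
The lower bound holds for all randomized methods. It implies that every method with the optimal rate goes uphill, on some problem, in a constant fraction of its iterations. The upper bound is attained by a restart scheme for composite problems that needs neither the growth parameter nor the optimal value. We obtain the same trade-off for the number of rejected points on strongly convex problems, and the optimal error $\Theta(LR^2/(N(m+1)))$ after $N$ calls on smooth convex problems.
\end{abstract}

\begin{IEEEkeywords}
Convex Optimization, Accelerated First Order Methods, Restart Schemes, Monotonicity, Oracle Complexity.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

Accelerated first order methods (AFOM), such as the fast gradient method \cite{Nes83} and FISTA \cite{BT09}, improve the $O(1/k)$ rate of gradient descent to $O(1/k^2)$. Their cheap iterations have made them a standard tool in model predictive control \cite{Pu14}. Unlike gradient descent, they produce objective values that go up as well as down. Restart schemes are the usual remedy. They discard the momentum when a test indicates that it has become harmful \cite{OC15}.

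The speed of restart schemes is now well understood. Under a quadratic functional growth (QFG) condition with condition number $\kappa$, periodic restarts reduce the optimality gap by a factor $\epsilon$ in
\begin{equation}\label{eq:optimal}
O\big(\sqrt{\kappa}\,\ln(1/\epsilon)\big)
\end{equation}
iterations \cite{NNG19}, and this order is optimal \cite{NY83}, \cite{Nes04}, \cite{DT22}. The period depends on the growth parameter. The scheme of \cite{FQ19} estimates this parameter, and Alamo, Krupa and Limon \cite{AKL} recover the optimal order without it for a general class of AFOMs. Other growth and smoothness conditions are treated in \cite{RdA20}, \cite{RG22}, \cite{WG26} and \cite{JTZ26}.

These results leave open whether the original aim of restarting can be met, that is, whether a method can be both fast and free of oscillations. Three lines of work bear on this question.
\textit{(i)} Monotone versions of FISTA \cite{BT09b}, \cite{WP25} and AFOMs with line search \cite{NGGD21} report a non-increasing sequence. They do so by evaluating trial points and discarding the bad ones, and they place no separate limit on how many are discarded.
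\textit{(ii)} Alternated inertia \cite{IM18} makes every second iterate monotone, but is not known to give \eqref{eq:optimal}.
\textit{(iii)} The lower bounds of \cite{NY83}, \cite{Nes04} and \cite{DT22} count all oracle calls alike, while recent ones such as \cite{MC26} and \cite{MZ26} restrict the form of the update.
Nesterov remarks in \cite[\S 2.2.1]{Nes04} that monotonicity can be too expensive for optimal methods. If no increase at all is allowed, this is easy to see for deterministic methods: in one dimension, any step longer than $2|f'|/L$ may go uphill. That argument says nothing once a few increases are allowed, and we know of no lower bound that covers this case.

This article determines the cost of monotonicity. The main result, Theorem~\ref{th:lower}, states that a method that makes $N$ oracle calls, of which at most $m\le N$ increase the objective, must satisfy
\[
N\,\big(m+\ln(1/\epsilon)\big)\ \ge\ c\,\kappa\ln^2(1/\epsilon).
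\]
The method may be randomized and may use any amount of memory and computation. Thus a scheme that goes uphill only a bounded number of times per digit of accuracy has the complexity of gradient descent. A scheme that attains \eqref{eq:optimal} goes uphill in a constant fraction of its iterations. We then give a restart scheme that matches the bound for every $m$.

The lower bound uses two known tools: smoothed maxima of affine functions \cite{NY83}, \cite{GN15}, and randomly hidden directions \cite{WS16}. The new ingredients are walls placed at random positions, and a multi-scale arrangement that prevents a method from masking them. The restart scheme combines the heavy-ball step \cite{Pol64} with the serious and null steps of bundle methods (see \cite{DG23}) and the target level of \cite{LNN95}, \cite{Lan15}. Its outer loop follows the guess-and-check principle of \cite{LOZ23} and \cite{JTZ26}. What is new in it is the bound on the number of rejected points.

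Section~\ref{sec:problem} describes the problems and the methods. Section~\ref{sec:lower} states the lower bound. Section~\ref{sec:scheme} presents the restart scheme. Section~\ref{sec:tradeoff} derives the optimal trade-offs, and Section~\ref{sec:conclusions} concludes.

\subsubsection*{Notation}
We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the Euclidean norm and inner product of $\R^n$. A function is $L$-smooth if its gradient is $L$-Lipschitz on $\R^n$. The relation $a\asymp b$ means that $a/b$ lies between two positive absolute constants. Given an accuracy $\epsilon$, we put $E\doteq\ln(1/\epsilon)$.

\section{Problem statement}\label{sec:problem}

We consider solvable problems of the form
\begin{equation}\label{eq:OP}
f^*=\min_{x\in\R^n}f(x),\qquad f=\phi+\Psi,
\end{equation}
with an initial point $x_0$ at which $f$ is finite.

\begin{notation}
The minimizer of $f$ closest to $x$ is $\bar x$. We write
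\begin{align*}
\prox(v)&\doteq\arg\min_u\big\{\Psi(u)+\tfrac L2\|u-v\|^2\big\},\\
\cT(x)&\doteq\prox\big(x-\nabla\phi(x)/L\big).
\end{align*}
\end{notation}

\begin{assumption}\label{as:main}
We assume that:
\begin{enumerate}
\item $\phi$ is convex and $L$-smooth, and $\Psi$ is proper, closed and convex.
\item For some $\mu\in(0,L]$, the QFG condition
\[
f(x)-f^*\ge\tfrac\mu2\|x-\bar x\|^2
\]
holds whenever $f(x)\le f(x_0)$. We put $\kappa\doteq L/\mu$.
\end{enumerate}
\end{assumption}

The lower bounds use two smaller classes, in which $\Psi=0$, $\mu=1$ and $L=\kappa$. The class $\cQ_n(\kappa)$ consists of the convex $\kappa$-smooth functions on $\R^n$ that have a unique minimizer and satisfy the QFG condition everywhere. Its subclass $\cS_n(\kappa)$ consists of those that are $1$-strongly convex.

A \emph{query} at $y$ returns $\phi(y)$ and $\nabla\phi(y)$. A \emph{method} starts at $y_0=x_0$ and chooses each query $y_k$ as a measurable function of a random seed and the previous answers.

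\begin{definition}\label{def:ascent}
An index $k\ge1$ is
\begin{enumerate}
\item an \emph{ascent} if $f(y_k)>f(y_{k-1})$,
\item a \emph{failure} if $f(y_k)>\min_{l<k}f(y_l)$.
\end{enumerate}
When $\Psi=0$, an ascent or failure is \emph{strong} if the inequality still holds with $f(y_k)-\|\nabla f(y_k)\|^2/L$ on its left side.

A method \emph{solves $f$ with $N$ queries and $m$ ascents} if, with probability at least $1/2$, there is $k\le N$ such that
\[
f(y_k)-f^*\le\epsilon\,(f(x_0)-f^*)
\]
and at most $m$ of the indices $1,\dots,k$ are ascents. We use the same wording for the other three notions.
\end{definition}

Every ascent is a failure. Ascents are the upward parts of the oscillations, and failures are the points that a monotone method discards. A strong ascent is one that a gradient step cannot repair. Our lower bounds count only strong ascents or strong failures, whereas our restart scheme is charged for every failure.

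We will use the following standard facts.

\begin{property}\label{pr:pg}
Under Assumption~\ref{as:main}.\textit{(i)}, for all $x$ and $u$,
\begin{equation}\label{eq:pg}
f(\cT(x))\le f(u)+\tfrac L2\big(\|u-x\|^2-\|u-\cT(x)\|^2\big).
\end{equation}
If also Assumption~\ref{as:main}.\textit{(ii)} holds and $f(x)\le f(x_0)$, then
\begin{equation}\label{eq:pgrate}
f(\cT(x))-f^*\le\Big(1-\frac1{4\kappa}\Big)(f(x)-f^*).
\end{equation}
\end{property}

\begin{proof}
Inequality \eqref{eq:pg} is \cite[Lemma 2.3]{BT09}. For \eqref{eq:pgrate}, take $u=x+(\bar x-x)/(2\kappa)$ and use convexity and the QFG condition.
\end{proof}

Hence the iteration $y_{k+1}=\cT(y_k)$ needs at most $\lceil4\kappa E\rceil$ queries and has no failures.

\section{Lower bound}\label{sec:lower}

The following theorem is the main result of the article.

\begin{theorem}\label{th:lower}
There are absolute constants $c_*,C_*>0$ with the following property. Let $\kappa\ge C_*$, $\epsilon\in(0,1/3]$, $0\le m\le N$ and $n\ge C_*(m+E)^6\ln\kappa$.
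\begin{enumerate}
\item If a method solves every $f\in\cQ_n(\kappa)$ with $N$ queries and $m$ strong ascents, then
\begin{equation}\label{eq:lower}
N\ge c_*\frac{\kappa E^2}{m+E}.
\end{equation}
\item If a method solves every $f\in\cS_n(\kappa)$ with $N$ queries and $m$ strong failures, then \eqref{eq:lower} holds.
\item If a method solves every $f\in\cS_n(\kappa)$ with $N$ queries and $m\le c_*\kappa^{1/4}E$ strong ascents, then
\[
N\ge c_*\frac{\kappa E^3}{(m+E)^2}.
\]
\end{enumerate}
\end{theorem}

\noindent\textit{Proof.} See Appendix~\ref{app:lower}.

The hard function is built from affine functions that come in pairs. The first member of a pair becomes visible at a known height. Descending along it leads to the second member, a steep wall whose position is random. A method can approach the wall in steps so short that the smoothing gives a warning, or it can overshoot and see the objective increase. We place about $M\asymp1+m/E$ walls in each constant-factor reduction of the gap, so that most walls must be approached slowly. A slow approach costs about $\kappa/M^2$ queries. Multiplying by the $ME$ walls gives \eqref{eq:lower}.

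The difficulty is that a method may keep a reserve. It can stay above the lowest value it could reach, and release part of the difference at each step to mask an overshoot. In claim \textit{(i)}, the first member of each pair removes this reserve. Strong convexity leaves room for a reserve in our construction, and in claims \textit{(ii)} and \textit{(iii)} we bound the total amount that can be released.

\begin{remark}
The method may know $L$, $\mu$ and $f^*$. The proof uses only that the answer at $y$ is determined by the restriction of $f$ to any neighbourhood of $y$. The theorem therefore also holds for methods that receive higher derivatives where these exist.
\end{remark}

\begin{remark}
The dimension in Theorem~\ref{th:lower} grows only logarithmically with $\kappa$. Without a limit on ascents, the centre of gravity method needs $O(n\ln(\kappa/\epsilon))$ queries \cite{NY83}. For fixed $m$ and $\epsilon$, the limit thus raises the complexity in this dimension from $O(\ln^2\kappa)$ to order $\kappa$.
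\end{remark}

\begin{remark}
Quadratic functions, which give the classical lower bounds, cannot give \eqref{eq:lower}. On a quadratic, the conjugate gradient method can be run with no failures. A short step along the search direction decreases $f$ and reveals the required matrix-vector product, and the exact step decreases $f$ further.
\end{remark}

\section{Proposed restart scheme}\label{sec:scheme}

We now show that \eqref{eq:lower} is attained, even for composite problems and even when all failures are counted. The scheme has one integer parameter $K\ge1$, which sets the ratio between the bounds on queries and on failures. We first present Algorithm~\ref{alg:inner}, which runs between two restarts.

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Descent with at most $J$ rejections}\label{alg:inner}
\KwIn{a queried point $v$, $\Delta>0$, integers $J,K\ge1$}
$x\gets v$, $z\gets v$, $j\gets0$, $\tau\gets1/(KJ+2)$\;
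\Repeat{$j=J$ or $f(v)-f(x)>2\Delta$}{
 $w\gets x+\tau(z-x)$\;
 query $y\gets\prox(w-\nabla\phi(x)/L)$\;
 \eIf{$f(y)\le f(x)-\tau\Delta/2$}{
  $x\gets y$\;
 }{
  $\xi\gets\nabla\phi(y)-\nabla\phi(x)+L(w-y)$\;
  $z\gets z-(KJ/L)\,\xi$, \ $j\gets j+1$\;
 }
}
\KwOut{the best point $v^+$ among $v$ and the queries; the call is \emph{certified} if $j=J$}
\end{algorithm}

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Restart scheme}\label{alg:outer}
\KwIn{$x_0$, an integer $K\ge1$}
$v\gets\cT^K(x_0)$, $\Delta\gets f(x_0)-f(v)$, $J\gets1$\;
\While{$\Delta>0$}{
 call Algorithm~\ref{alg:inner} with $(v,\Delta,J,K)$ and set $v\gets v^+$\;
 \eIf{the call is certified}{$\Delta\gets\Delta/2$\;}{$\Delta\gets4\Delta$, $J\gets2J$\;}
}
\end{algorithm}

Algorithm~\ref{alg:inner} adds to each proximal gradient step a drift towards a guide point $z$. An accepted point moves $x$ and leaves $z$ unchanged. A rejected point leaves $x$ unchanged and moves $z$ closer to every point that is better than $x$ by at least $\Delta$. The shorter the drift, the larger this correction can be. Each iteration uses one query and one proximal operation.

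\begin{property}\label{pr:inner}
Let Assumption~\ref{as:main} hold, and let $v$ be the best point queried so far. Then a call to Algorithm~\ref{alg:inner} satisfies:
\begin{enumerate}
\item It makes at most $14KJ$ queries, of which at most $J$ are failures.
\item If it is not certified, then $f(v)-f^*>2\Delta$.
\item If it is certified, then
\[
f(v^+)-f^*\le\Delta\max\Big\{1,\frac{18\kappa}{KJ^2}\Big\}.
\]
\end{enumerate}
\end{property}

\noindent\textit{Proof.} See Appendix~\ref{app:scheme}.

Algorithm~\ref{alg:outer} restarts Algorithm~\ref{alg:inner} from the best point and adjusts $\Delta$ and $J$. It does not use $\mu$, $f^*$ or $\epsilon$.

\begin{theorem}\label{th:upper}
Let Assumption~\ref{as:main} hold, $1\le K\le\kappa$ and $\epsilon\in(0,1)$. Put $F\doteq17\,(7+\log_2(1/\epsilon))$. Algorithm~\ref{alg:outer} obtains a point $v$ with $f(v)-f^*\le\epsilon(f(x_0)-f^*)$ after at most
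\[
15F\sqrt{K\kappa}\ \text{ queries}\quad\text{and}\quad F\sqrt{\kappa/K}\ \text{ failures}.
\]
\end{theorem}

\noindent\textit{Proof.} See Appendix~\ref{app:scheme}.

If $K>\kappa$, the theorem applies with $K$ in place of $\kappa$, because $\mu$ may be decreased. The choice $K=1$ gives the known order \eqref{eq:optimal}. For every $K$, the product of the two bounds is $15F^2\kappa$, which matches \eqref{eq:lower}.

\section{Optimal trade-offs}\label{sec:tradeoff}

The two theorems together determine the complexity for every budget $m$.

\begin{corollary}\label{co:tradeoff}
Let $\kappa$ exceed an absolute constant, $\epsilon\in(0,1/3]$ and $m\ge0$. Let $N^*$ be the least $N$ such that, in every dimension $n$, some method solves all $f\in\cQ_n(\kappa)$ with $N$ queries and $m$ ascents. Then
\[
N^*\asymp\frac{\kappa E^2}{m+E}+\sqrt\kappa\,E.
\]
The same holds with failures in place of ascents, both for $\cQ_n(\kappa)$ and for $\cS_n(\kappa)$.
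\end{corollary}

The next result concerns the sequence that is usually plotted for an AFOM. Consider a deterministic scheme whose iterates are $x_k=w_k-\nabla f(w_k)/L$. Here $w_1=x_0$, and each later $w_k$ is any function of the values and gradients at the previous points $w_l$ and $x_l$. This covers FISTA with the restart rules of \cite{OC15}, \cite{NNG19} and \cite{AKL}.

\begin{corollary}\label{co:ripples}
For every $A\ge1$ there is $c_A>0$ such that the following holds for $\epsilon\in(0,1/3]$, all large $\kappa$, and all sufficiently large $n$. Suppose that such a scheme reduces the gap of every $f\in\cQ_n(\kappa)$ by the factor $\epsilon$ within $A\sqrt\kappa E$ iterations. Then, for some $f\in\cQ_n(\kappa)$,
\[
f(x_k)>f(x_{k-1})
\]
in at least $c_A\sqrt\kappa E$ of these iterations. With $\cS_n(\kappa)$ in place of $\cQ_n(\kappa)$, the number is at least $c_A\kappa^{1/4}E$.
\end{corollary}

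Finally, without a growth condition the optimal error interpolates between the rates $1/N$ and $1/N^2$.

\begin{corollary}\label{co:convex}
Let $0\le m<N$, and consider convex $L$-smooth functions with a minimizer within distance $R$ of $x_0$.
\begin{enumerate}
\item A deterministic method with $N$ queries and at most $m$ ascents attains $f-f^*\le4LR^2/(N(m+1))$.
\item There are absolute constants $c,C>0$ such that the following holds if $n\ge C(m+2)^6\ln(2N)$. For every method there is such a function for which, with probability greater than $1/2$,
\[
f(y_k)-f^*\ge\frac{c\,LR^2}{N(m+1)}
\]
for all $k\le N$ that precede the $(m+1)$-th ascent.
\end{enumerate}
\end{corollary}

The three corollaries are proved in Appendix~\ref{app:corollaries}.

\section{Conclusions}\label{sec:conclusions}

Under a QFG condition, the number of queries and the number of uphill steps obey a tight trade-off. No restart rule, and no other modification of an AFOM, can make uphill steps rare and keep the optimal worst-case rate. The proposed restart scheme attains the whole trade-off without knowing the growth parameter.

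One case remains open. For ascents on strongly convex functions, we show that a method with the optimal rate needs order $\kappa^{1/4}E$ of them, and order $\sqrt\kappa E$ suffices. We do not know the correct exponent. Our results are worst-case statements, and we have not optimized the constants or assessed the scheme numerically.

\appendices

\section{Proof of Theorem~\ref{th:lower}}\label{app:lower}

We take $x_0=0$ and $L=\kappa$. We may assume that $N\le\kappa E$, since otherwise the claims hold with $c_*\le1$. We extend the method arbitrarily so that it produces $y_0,\dots,y_N$ on every smooth function.

The letter $C$ denotes absolute constants that may change from line to line. The proof also uses two small absolute constants $c_0\le c_1$, on which $C$ does not depend. We first fix $c_1$ small enough, and then $c_0$.

\subsection{Parameters}

Let $q=10^{-3}$, $r_s=q^s$, and
\begin{gather*}
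S=1+\Big\lfloor\frac{\ln(1/(3\epsilon))}{\ln10^6}\Big\rfloor,\quad
M=\Big\lceil4000\Big(1+\frac mS\Big)\Big\rceil,\quad I=MS.
\end{gather*}
Then $S\asymp E$, $r_{S-1}^2\ge3\epsilon$ and $I\ge4000(S+m)$. The three claims use the following values of two parameters $\nu,\sigma$ and of a reference sequence $R_k$:
\begin{center}
\begin{tabular}{c|ccc}
Claim & $\nu$ & $\sigma$ & $R_k$\\\hline
\textit{(i)} & $0$ & $4000$ & $f(y_k)$\\
\textit{(ii)} & $1$ & $4000$ & $\min_{l\le k}f(y_l)$\\
\textit{(iii)} & $1$ & $M$ & $f(y_k)$
\end{tabular}
\end{center}
In all cases $\sigma\le M$ and $R_k\le f(y_k)$. Put
\begin{gather*}
G=100\sqrt{2M},\qquad B=2\sigma G,\qquad \zeta=\frac{c_0}M,\\
\eta=\frac{B^2}L=\frac{80000\,\sigma^2M}{\kappa},\qquad T=\Big\lfloor\frac{c_1\sigma}{M\eta}\Big\rfloor .
\end{gather*}

We may assume that $\eta\le\zeta$, that is, $80000\,\sigma^2M^2\le c_0\kappa$. In claim \textit{(iii)} this follows from the hypotheses if $c_*$ is small and $C_*$ is large. In claims \textit{(i)} and \textit{(ii)} it holds if $m\le c'\sqrt\kappa E$, for a small absolute constant $c'$. If $m$ is larger, then $N(m+E)\ge m^2>c'^2\kappa E^2$ and there is nothing to prove.

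Since $\eta\le\zeta$ and $c_0\le c_1$, we have $T\ge c_1\sigma/(2M\eta)$. We will show that
\begin{equation}\label{eq:goal}
N>\frac{TI}4\ge\frac{c_1}{640000}\,\frac{\kappa S}{\sigma M}.
\end{equation}
As $M\asymp(m+E)/E$, this gives all three claims.

\subsection{The hard functions}

Take $2I$ disjoint blocks of $D$ coordinates each, where
\[
D=\big\lceil2(B/\zeta)^2\ln\big(800I^2(N+1)\big)\big\rceil.
\]
They fit in $\R^n$, because
\[
2ID\le C\sigma^2M^4S\ln(\kappa E)\le C(m+E)^6\ln\kappa.
\]
Let $a_1,b_1,\dots,a_I,b_I$ be random vectors, one for each block, with independent uniform entries $\pm D^{-1/2}$ on their block and zeros elsewhere. They are orthonormal.

Write each $i\in\{1,\dots,I\}$ as $i=sM+j$ with $0\le s<S$ and $1\le j\le M$, and call $s=s(i)$ the \emph{scale} of $i$. Put
\[
\omega_s=\frac{50r_s}M,\qquad\lambda_i=100r_s-j\omega_s\in[50r_s,100r_s).
\]
Note that $\lambda_l\le\lambda_i-\omega_s$ for all $l>i$. Let $u_i$ be uniform on $[\omega_s/4,\omega_s/2]$. All these random choices are independent of each other and of the seed.

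The \emph{forms} are the zero function and the affine functions
\begin{align*}
A_i(x)&=\lambda_i-G\ip{a_i}{x},\\
W_i(x)&=A_i(x)+\sigma\big(G\ip{a_i-b_i}{x}-u_i\big).
\end{align*}
The form $W_i$ is the $i$-th wall. All forms are $B$-Lipschitz. Let $\rho\ge0$ be their maximum. For $0\le s\le S$, define
\[
o_s=\sum_{i\le sM}\frac{r_{s(i)}}{\sqrt{2M}}(a_i+b_i),\qquad x^*=o_S .
\]
Then $\|o_{s'}-o_s\|\le1.01r_s$ for $s'\ge s$.

The \emph{pieces} are $Q(x)=\|x-x^*\|^2$ and, for each $0\le s\le S$ and each form $\ell$, the following pieces of \emph{layer} $s$:
\begin{align*}
P_s(x)&=\|x-o_s\|^2+10r_s\|x-o_s\|-20r_s^2,\\
H_{s,\ell}(x)&=\nu\|x-o_s\|^2+r_s\ell(x)-10r_s^2.
\end{align*}
Let $h$ be the maximum of all pieces, and let $f$ be its Moreau envelope,
\begin{equation}\label{eq:moreau}
f(y)=\min_p\big\{h(p)+\tfrac L2\|p-y\|^2\big\}.
\end{equation}

The function $f$ is convex and $L$-smooth. We have $\rho(x^*)=0$, so all pieces are non-positive at $x^*$ and $h(x^*)=0$. Since $h\ge Q$, it follows that $f^*=f(x^*)=0$ and
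\[
f(y)\ge\frac L{L+2}\|y-x^*\|^2\ge\frac12\|y-x^*\|^2.
\]
Hence $f\in\cQ_n(\kappa)$. If $\nu=1$, then $h$ is $2$-strongly convex, so $f$ is $\frac{2L}{L+2}$-strongly convex and $f\in\cS_n(\kappa)$. Also, $\rho(0)<100$ gives $f(0)\le h(0)\le102$.

We need two truncations of $f$ for each $i$. Let $h_i^0$ be the maximum of the pieces $P_{s'}$ and $H_{s',\ell}$ with $s'\le s(i)$, where $\ell$ ranges over $0$ and the forms $A_l,W_l$ with $l<i$. Define $h_i^1$ in the same way, allowing also $\ell=A_i$. Let $f_i^0$ and $f_i^1$ be their envelopes as in \eqref{eq:moreau}. Then
\begin{equation}\label{eq:chain}
f_1^0\le f_1^1\le f_2^0\le\dots\le f_I^0\le f_I^1\le f.
\end{equation}
The function $f_i^0$ depends only on $(a_l,b_l,u_l)_{l<i}$, and $f_i^1$ depends in addition only on $a_i$.

Two functions \emph{agree at $y$} if they coincide on a neighbourhood of $y$. A vector $e$ is \emph{$i$-dormant at $y$} if
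\[
B\,|\ip ey|\le\zeta\,\|y-o_{s(i)}\|.
\]
The following lemma is proved in Appendix~\ref{app:technical}.

\begin{lemma}\label{le:key}
Let $s=s(i)$ and $r=r_s$. Suppose that $b_i$ and all $a_l,b_l$ with $l>i$ are $i$-dormant at $y$. Then:
\begin{enumerate}
\item $f(y)\ge36r^2$, $\ \|\nabla f(y)\|^2/L\le C\eta f(y)$, and
\[
f(y)\ge r(\lambda_i-u_i)-10r^2-C\zeta r^2.
\]
\item If $f$ and $f_i^1$ do not agree at $y$, and $f(y)\le500r^2$, then
\[
|f(y)-H_{s,W_i}(y)|\le C\eta r^2.
\]
\item Suppose that $a_i$ is also $i$-dormant at $y$. Then $f$ and $f_i^1$ agree at $y$. If $f$ and $f_i^0$ do not agree at $y$, then $f(y)\le250r^2$ and, when $\nu=0$,
\[
f(y)\le r\lambda_i-10r^2+C\zeta r^2.
\]
\end{enumerate}
\end{lemma}

\subsection{Stages}

Run the method, with the same seed, on $f$ and on all $2I$ truncations. Let $\mathcal G$ be the event that, for every $i$:
\begin{itemize}
\item all $a_l,b_l$ with $l\ge i$ are $i$-dormant at all queries of the run on $f_i^0$;
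\item the same vectors, except $a_i$, are $i$-dormant at all queries of the run on $f_i^1$.
\end{itemize}
Each such vector $e$ is independent of the query $y$ and of $o_{s(i)}$, and $\ip ey=\ip e{y-o_{s(i)}}$. By Hoeffding's inequality, each condition fails with probability at most $2\exp(-D\zeta^2/(2B^2))$. There are at most $4I^2(N+1)$ conditions, so $\Pr(\mathcal G)\ge0.99$.

From now on, $y_k$ denotes the queries of the run on $f$. Let $\alpha_i$ be the first $k\in\{0,\dots,N\}$ such that $f$ and $f_i^0$ do not agree at $y_k$, or $\infty$ if there is none. Define $\beta_i$ in the same way with $f_i^1$. By \eqref{eq:chain},
\[
\alpha_1\le\beta_1\le\alpha_2\le\dots\le\beta_I.
\]
The queries $y_k$ with $k\le\alpha_i$ are those of the run on $f_i^0$. The queries with $k\le\beta_i$ are those of the run on $f_i^1$. On $\mathcal G$, Lemma~\ref{le:key} therefore applies to them. In particular, if $\alpha_i\le N$, its claim \textit{(iii)} gives
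\begin{equation}\label{eq:start}
\alpha_i<\beta_i,\qquad R_{\alpha_i}\le f(y_{\alpha_i})\le250r_{s(i)}^2 .
\end{equation}

Call $k\ge1$ a \emph{rise} if $f(y_k)>(1+\gamma)R_{k-1}$. Here $\gamma$ is $\eta$ times twice the constant in the gradient bound of Lemma~\ref{le:key}.\textit{(i)}. By that bound with $i=I$, on $\mathcal G$ every rise $k\le\beta_I$ is a strong ascent in claims \textit{(i)} and \textit{(iii)}, and a strong failure in claim \textit{(ii)}. Since $T\eta\le c_1\sigma/M\le c_1$, we may assume that $T\gamma\le10^{-3}$.

If $\beta_i\le N$, \emph{stage $i$} is the set of indices $\alpha_i<k\le\beta_i$. The stages are disjoint. We call stage $i$
\begin{itemize}
\item \emph{long} if it has more than $T$ indices;
\item \emph{rising} if it contains a rise;
\item a \emph{drop} if $f(y_{\beta_i})<R_{\alpha_i}-\sigma r_{s(i)}^2/M$;
\item \emph{cheap} if it is none of these.
\end{itemize}

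\begin{lemma}\label{le:cheap}
For each $i$, the probability that $\mathcal G$ holds, $\beta_i\le N$ and stage $i$ is cheap is at most $1/10$.
\end{lemma}

\begin{proof}
Let $s=s(i)$ and $r=r_s$. Condition on all random variables except $u_i$. This fixes the queries $\bar y_k$ of the run on $f_i^1$. It also fixes the numbers $\bar R_k$, computed from the values $f_i^1(\bar y_k)$ as $R_k$ is computed from the values $f(y_k)$. Let $\bar\alpha$ be the first $k$ such that $f_i^0$ and $f_i^1$ do not agree at $\bar y_k$. On the event in the lemma, $\bar\alpha=\alpha_i$ by Lemma~\ref{le:key}.\textit{(iii)}, so we may assume that $\bar\alpha$ is finite. Put
\[
\psi_k=\max\{\bar R_k,\ \bar R_{\bar\alpha}-\sigma r^2/M\},\qquad\gamma'=500\gamma r^2.
\]
Let $\bar k$ be the largest index up to $\min\{N,\bar\alpha+T\}$ such that $\psi_l\le\psi_{l-1}+\gamma'$ for all $\bar\alpha<l\le\bar k$. The intervals
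\[
\mathcal I_k=[\psi_k,\ \psi_{k-1}+\gamma'],\qquad\bar\alpha<k\le\bar k,
\]
do not depend on $u_i$. Their lengths telescope, and add up to at most $\sigma r^2/M+T\gamma'$.

Suppose now that the event holds, and let $k=\beta_i$. Then $y_l=\bar y_l$ for $l\le k$, and $R_l=\bar R_l$ for $l<k$. The stage is neither long nor rising. By \eqref{eq:start} and $T\gamma\le10^{-3}$, we have $f(y_l)\le500r^2$ throughout it. Hence, for $\bar\alpha<l\le k$,
\[
\bar R_l\le f_i^1(\bar y_l)\le f(y_l)\le\bar R_{l-1}+\gamma'.
\]
This shows that $k\le\bar k$. Since the stage is not a drop, it also shows that $f(y_k)\in\mathcal I_k$.

By Lemma~\ref{le:key}.\textit{(ii)}, $f(y_k)$ is within $C\eta r^2$ of
\[
H_{s,W_i}(\bar y_k)=V_k-r\sigma u_i,
\]
where $V_k$ does not depend on $u_i$. So $r\sigma u_i$ lies in a set that is fixed by the conditioning and has measure at most
\[
\frac{\sigma r^2}M+CT\eta r^2\le(1+Cc_1)\frac{\sigma r^2}M\le1.25\,\frac{\sigma r^2}M .
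\]
But $r\sigma u_i$ is uniform on an interval of length $12.5\,\sigma r^2/M$.
\end{proof}

\subsection{Counting the stages}

Suppose, contrary to \eqref{eq:goal}, that $N\le TI/4$. By Lemma~\ref{le:cheap} and Markov's inequality, the probability that $\mathcal G$ holds and at least $I/4$ stages are cheap is at most $0.4$. The method succeeds on the random function $f$ with probability at least $0.5$, and $\Pr(\mathcal G)\ge0.99$. We can therefore fix an outcome in which the method succeeds, $\mathcal G$ holds, and fewer than $I/4$ stages are cheap.

For $k\le\min\{\beta_I,N\}$, Lemma~\ref{le:key}.\textit{(i)} gives
\[
f(y_k)\ge36r_{S-1}^2\ge108\epsilon>\epsilon f(0).
\]
So the accuracy is reached only after $\beta_I$. Thus all $I$ stages are completed, and there are at most $m$ rises up to $\beta_I$. At most $m\le I/4$ stages are rising, and at most $N/T\le I/4$ are long. It remains to show that at most $I/4$ stages are drops, since the four types then account for fewer than $I$ stages.

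In claim \textit{(i)}, Lemma~\ref{le:key}.\textit{(i)} and \textit{(iii)} give, with $r=r_{s(i)}$,
\[
R_{\alpha_i}-f(y_{\beta_i})\le ru_i+C\zeta r^2\le(25+Cc_0)\frac{r^2}M<\frac{\sigma r^2}M.
\]
So there are no drops.

In claims \textit{(ii)} and \textit{(iii)}, fix a scale $s$ and consider
\[
\chi_k=\min\{R_k/r_s^2,\ 500\}\in[0,500]
\]
for $\alpha_{sM+1}\le k\le\beta_{(s+1)M}$. By \eqref{eq:start}, $\chi$ decreases by more than $\sigma/M$ over each drop of scale $s$. The sum of all its decrements is at most $500$ plus the sum of its increments.

In claim \textit{(ii)} there are no increments. Summing over the scales, the number of drops is at most $500SM/\sigma=I/8$.

In claim \textit{(iii)}, an increment is at most $500$ at a rise and at most $500\gamma$ otherwise. Since $\sigma=M$, the number of drops is at most
\[
500(S+m+N\gamma)\le\frac I8+125\,T\gamma\,I\le\frac I4 .
\]
This contradiction proves \eqref{eq:goal}. \hfill$\blacksquare$

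\section{Proofs for Algorithms~\ref{alg:inner} and \ref{alg:outer}}\label{app:scheme}

\begin{proof}[Proof of Property~\ref{pr:inner}]
There are at most $J$ rejected points. Each accepted point decreases $f(x)$ by at least $\tau\Delta/2$, so there are at most $4(KJ+2)+1$ of them. The total is at most $14KJ$. An accepted point has a lower value than $v$, than the earlier accepted points, and than every point rejected earlier in the call. It is therefore not a failure. This proves claim \textit{(i)}. Claim \textit{(ii)} follows from the exit condition.

For claim \textit{(iii)}, consider a rejected point $y$ and any $u$ with $f(u)\le f(x)-\Delta$. Let $e=\nabla\phi(y)-\nabla\phi(x)$ and $d=KJ$, so that $1/\tau=d+2$. The optimality condition of the proximal step gives $\xi-\nabla\phi(y)\in\partial\Psi(y)$. A convex $L$-smooth function satisfies \cite[Theorem 2.1.5]{Nes04}
\[
\phi(x)\ge\phi(y)+\ip{\nabla\phi(y)}{x-y}+\frac{\|e\|^2}{2L}.
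\]
Hence
\begin{align*}
\ip\xi{y-x}&\ge f(y)-f(x)+\frac{\|e\|^2}{2L},\\
\ip\xi{y-u}&\ge f(y)-f(u).
\end{align*}
From the definitions of $w$ and $\xi$,
\[
z-u=\frac{d+2}L(\xi-e)+(d+1)(y-x)+(y-u).
\]
Therefore
\begin{align*}
\ip\xi{z-u}\ge{}&\frac1L\Big[(d+2)\ip\xi{\xi-e}+\frac{d+1}2\|e\|^2\Big]\\
&+(d+2)\big(f(y)-f(x)\big)+f(x)-f(u).
\end{align*}
The minimum of the bracket over $e$ is $\frac{d(d+2)}{2(d+1)}\|\xi\|^2\ge\frac d2\|\xi\|^2$. Since $y$ was rejected, the second line is at least $\Delta/2$. It follows that
\begin{equation}\label{eq:fejer}
\Big\|z-\frac dL\xi-u\Big\|^2\le\|z-u\|^2-\frac{d\,\Delta}L.
\end{equation}

Let $x$ now be the final point of a certified call. The last iteration was a rejection, so $f(v)-f(x)\le2\Delta$. If $f(x)-f^*\le\Delta$, we are done. Otherwise put
\[
\Gamma=f(v)-f^*,\qquad t=\frac{f(v)-f(x)+\Delta}\Gamma\le\min\Big\{1,\frac{3\Delta}\Gamma\Big\},
\]
and let $u=v+t(\bar v-v)$. By convexity $f(u)\le f(x)-\Delta$, so \eqref{eq:fejer} applies to this $u$ at all $J$ rejections. Summing and using the QFG condition,
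\[
\frac{KJ^2\Delta}L\le\|v-u\|^2\le t^2\,\frac{2\Gamma}\mu\le\frac{18\Delta^2}{\mu\Gamma}.
\]
Thus $f(v^+)-f^*\le\Gamma\le18\kappa\Delta/(KJ^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $\Gamma_0=f(x_0)-f^*$ and $\vartheta=KJ^2/\kappa$. The first $K$ queries are not failures. If $\Delta=0$ after them, then $x_0$ is optimal by \eqref{eq:pgrate}. Otherwise, we claim that at the start of every call
\begin{equation}\label{eq:inv}
f(v)-f^*\le2\Delta\max\Big\{1,\frac{18}\vartheta\Big\},\quad\vartheta\le72,\quad\Delta\le2\Gamma_0 .
\end{equation}
At the first call, \eqref{eq:pgrate} gives $\Gamma_0\ge(1+K/(4\kappa))(f(v)-f^*)$. Hence $f(v)-f^*\le4\Delta/\vartheta$, and \eqref{eq:inv} holds. A certified call preserves \eqref{eq:inv} by Property~\ref{pr:inner}.\textit{(iii)}. If a call is not certified, then $2\Delta<f(v)-f^*\le\Gamma_0$, and \eqref{eq:inv} forces $\vartheta<18$. Both $\Delta$ and $\vartheta$ are then multiplied by $4$, so \eqref{eq:inv} is preserved again.

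Let $\bar J=\sqrt{72\kappa/K}$, so that $J\le\bar J$ always. If a call starts with $f(v)-f^*>\epsilon\Gamma_0$, then \eqref{eq:inv} gives
\[
\frac\epsilon2\Big(\frac J{\bar J}\Big)^2\Gamma_0<\Delta\le2\Gamma_0.
\]
The calls with a given $J$ are consecutive, and $\Delta$ is halved between them. So at most $3+\log_2(1/\epsilon)+2\log_2(\bar J/J)$ of them start with a gap above $\epsilon\Gamma_0$. Summing over the powers of two $J\le\bar J$, we have
\[
\sum J\le2\bar J,\qquad\sum J\log_2(\bar J/J)\le\bar J\sum_{l\ge0}\frac{l+1}{2^l}=4\bar J.
\]
The sum of $J$ over all these calls is therefore at most
\[
2\bar J\,\big(7+\log_2(1/\epsilon)\big)\le F\sqrt{\kappa/K}.
\]
Property~\ref{pr:inner}.\textit{(i)} now gives at most $F\sqrt{\kappa/K}$ failures and at most $K+14F\sqrt{K\kappa}\le15F\sqrt{K\kappa}$ queries.
\end{proof}

\section{Proofs of the corollaries}\label{app:corollaries}

\begin{proof}[Proof of Corollary~\ref{co:tradeoff}]
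Apply Theorem~\ref{th:lower}.\textit{(i)} or \textit{(ii)} with the budget $\min\{m,N\}$. This gives both \eqref{eq:lower} and $N(N+E)\ge c_*\kappa E^2$. For large $\kappa$, the latter implies $N\ge\sqrt{c_*\kappa/2}\,E$.

For the upper bound, note that $F\asymp E$. If $m\le2F$, use the iteration $y_{k+1}=\cT(y_k)$. Otherwise use Algorithm~\ref{alg:outer} with $K=\lceil\kappa F^2/m^2\rceil\le\kappa$. It has at most $m$ failures and makes at most $15F(\kappa F/m+\sqrt\kappa)$ queries.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:ripples}]
View the scheme as a method with queries $w_1,x_1,w_2,x_2,\dots$, so that $N\le2A\sqrt\kappa E$. The query $x_k$ is never an ascent. If $w_k$ is a strong ascent, then by convexity
\[
f(x_k)\ge f(w_k)-\|\nabla f(w_k)\|^2/L>f(x_{k-1}).
\]
Let $m$ be the largest number of strong ascents on a function of the class. For $\cQ_n(\kappa)$, Theorem~\ref{th:lower}.\textit{(i)} gives $m+E\ge c_*\sqrt\kappa E/(2A)$. For $\cS_n(\kappa)$, Theorem~\ref{th:lower}.\textit{(iii)} gives either $m>c_*\kappa^{1/4}E$ or $(m+E)^2\ge c_*\sqrt\kappa E^2/(2A)$. The claims follow for large $\kappa$.
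\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:convex}]
For claim \textit{(i)} we use the argument of \cite{BT09}, with $K=\lfloor N/(m+1)\rfloor$ gradient steps per extrapolation. Summing \eqref{eq:pg} over $K$ steps, and using that $\cT$ does not increase $f$,
\[
f(\cT^K(w))\le f(u)+\frac L{2K}\big(\|u-w\|^2-\|u-\cT^K(w)\|^2\big).
\]
Let $v_0=z_0=x_0$. For $j=1,\dots,m+1$, put $\tau_j=2/(j+1)$ and
\begin{gather*}
w_j=(1-\tau_j)v_{j-1}+\tau_jz_{j-1},\qquad v_j=\cT^K(w_j),\\
z_j=z_{j-1}+(v_j-w_j)/\tau_j .
\end{gather*}
Taking $w=w_j$ and $u=(1-\tau_j)v_{j-1}+\tau_j\bar x_0$ gives
\begin{multline*}
\frac{f(v_j)-f^*}{\tau_j^2}+\frac L{2K}\|z_j-\bar x_0\|^2\\
\le\frac{1-\tau_j}{\tau_j^2}\big(f(v_{j-1})-f^*\big)+\frac L{2K}\|z_{j-1}-\bar x_0\|^2 .
\end{multline*}
Since $\tau_1=1$ and $(1-\tau_j)/\tau_j^2\le1/\tau_{j-1}^2$ for $j\ge2$, we obtain
\[
f(v_{m+1})-f^*\le\frac{2LR^2}{K(m+2)^2}\le\frac{4LR^2}{N(m+1)}.
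\]
The method queries $\cT^l(w_j)$ for $0\le l<K$, and finally $v_{m+1}$. The last query has index $K(m+1)\le N$, and only $w_2,\dots,w_{m+1}$ can be ascents.

For claim \textit{(ii)}, take $\epsilon=1/3$ and $\kappa=C'N(m+1)$. If the absolute constant $C'$ is large, then $\eta\le\zeta$ and $N\le TI/4$ in case \textit{(i)} of Appendix~\ref{app:lower}. The proof there shows that every method fails to solve one of the hard functions. These have $S=1$, so $\|x^*\|=1$, $f(0)\ge1/2$ and $L=\kappa$. With probability greater than $1/2$, all queries before the $(m+1)$-th ascent thus have a gap above $1/6=L\|x^*\|^2/(6\kappa)$. Rescaling gives the claim for all $L$ and $R$.
\end{proof}

\section{Technical results on the hard functions}\label{app:technical}

A piece is \emph{active} at $p$ if its value at $p$ equals $h(p)$.

\begin{lemma}\label{le:active}
For every $p\in\R^n$ and $0\le s\le S$:
\begin{enumerate}
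\item If $H_{s,\ell}$ is active at $p$, then $\ell(p)=\rho(p)$ and
\[
\rho(p)\ge\max\big\{6r_s,\ 10\|p-o_s\|-10r_s,\ \sqrt{h(p)}\big\}.
\]
\item If $s<S$ and a piece of layer $s$ is active at $p$, then $h(p)\ge5qr_s^2$.
\item Every $\xi\in\partial h(p)$ satisfies $\|\xi\|\le CB(\sqrt{h(p)}+r_S)$.
\item Let $p$ be the minimizer in \eqref{eq:moreau} for $y$. If $\tilde h$ is the maximum of a set of pieces that contains all those active at $p$, then its envelope agrees with $f$ at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=\|p-o_s\|/r_s$ and $\hat\rho=\rho(p)/r_s$.

\textit{(i)} Comparison with the other forms in layer $s$ gives $\ell(p)=\rho(p)$. Comparison with $Q\ge0$ and with $P_s$ gives $\hat\rho\ge10-t^2$ and $\hat\rho\ge10t-10$. Considering $t\le2$ and $t\ge2$ separately, we get $\hat\rho\ge\max\{6,3t\}$. Hence $h(p)/r_s^2\le t^2+\hat\rho\le\hat\rho^2$.

\textit{(ii)} If $H_{s,\ell}$ is active, then by \textit{(i)}
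\[
h(p)\ge H_{s+1,\ell}(p)\ge(6q-10q^2)r_s^2\ge5qr_s^2.
\]
If $P_s$ is active, then $t^2+10t\ge20$, so $t\ge1.7$. Thus $h(p)\ge Q(p)\ge(1.7-1.01)^2r_s^2\ge5qr_s^2$.

\textit{(iii)} We have $\|p-x^*\|\le\sqrt{h(p)}$. An active piece of layer $s$ is differentiable at $p$, and its gradient has norm at most
\[
2\|p-o_s\|+Br_s\le2\sqrt{h(p)}+(B+3)r_s.
\]
If $s<S$, then $r_s\le15\sqrt{h(p)}$ by \textit{(ii)}. The gradient of $Q$ has norm at most $2\sqrt{h(p)}$. Finally, $\partial h(p)$ is the convex hull of the gradients of the active pieces.

\textit{(iv)} There are finitely many pieces, so $\tilde h=h$ near $p$. The minimizer $p'$ in \eqref{eq:moreau} for a point $y'$ is continuous in $y'$. For $y'$ near $y$, the point $p'$ is therefore a local minimizer of $\tilde h+\frac L2\|\cdot-y'\|^2$. By convexity it is a global one, and the two envelopes coincide at $y'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:key}]
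Let $p$ be the minimizer in \eqref{eq:moreau}, and put $\theta=\sqrt{h(p)}+r$. We have $\nabla f(y)=L(y-p)\in\partial h(p)$. Lemma~\ref{le:active}.\textit{(iii)} gives
\begin{equation}\label{eq:move}
\|\nabla f(y)\|\le CB\theta,\qquad B\|y-p\|\le C\eta\theta .
\end{equation}
Since $\|p-o_s\|\le\sqrt{h(p)}+1.01r$, it follows that $\|y-o_s\|\le C\theta$. As $\eta\le\zeta$, every vector $e$ that is $i$-dormant at $y$ satisfies
\begin{equation}\label{eq:dormant}
B|\ip ep|\le C\zeta\theta.
\end{equation}
Now use the identity
\[
\Big(1-\frac1\sigma\Big)A_i(p)+\frac1\sigma W_i(p)=\lambda_i-u_i-G\ip{b_i}p
\]
and the inequality $\lambda_l\le\lambda_i-\omega_s$ for $l>i$. We obtain
\begin{align}
\rho(p)&\ge\lambda_i-u_i-C\zeta\theta,\label{eq:front}\\
A_l(p),\,W_l(p)&\le\lambda_i-\omega_s+C\zeta\theta\qquad(l>i).\label{eq:later}
\end{align}

\emph{Step 1: claim (i).} If $\theta\le20r$, then \eqref{eq:front} and the pieces of layer $s$ give
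\[
h(p)\ge r(\lambda_i-u_i)-10r^2-C\zeta r^2\ge36r^2.
\]
If $\theta>20r$, then $h(p)>361r^2$ and both bounds hold as well. In particular $\theta\le2\sqrt{h(p)}$. By \eqref{eq:move}, $\|\nabla f(y)\|^2/L\le C\eta h(p)$. Since $f(y)=h(p)+\|\nabla f(y)\|^2/(2L)$, we have
\begin{equation}\label{eq:fh}
h(p)\le f(y)\le(1+C\eta)h(p),
\end{equation}
and claim \textit{(i)} follows.

\emph{Step 2: neither $Q$ nor a piece of a layer $s'>s$ is active at $p$.} Let $t=\|p-o_s\|/r$ and $\hat h=h(p)/r^2$. For $s'>s$ we have $\|p-o_{s'}\|\le(t+1.01)r$ and $r_{s'}\le qr$. If $Q$ or $P_{s'}$ is active, then
\[
\hat h\le(t+1.01)^2+10q(t+1.01).
\]
Layer $s$ gives $\rho(p)/r\le\hat h+10-\nu t^2$. So if some $H_{s',\ell}$ is active, then
\[
\hat h\le\nu(t+1.01)^2+q(\hat h+10-\nu t^2).
\]
In both cases $\hat h\le t^2+3t+2$. For $t\le4$ this contradicts $\hat h\ge36$. For $t>4$ it contradicts $\hat h\ge P_s(p)/r^2=t^2+10t-20$.

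\emph{Step 3: later forms are not involved.} Suppose that $H_{s',\ell}$ is active and $\ell(p)\le100r+C\zeta\theta$. Lemma~\ref{le:active}.\textit{(i)} gives $\ell(p)=\rho(p)\ge\sqrt{h(p)}\ge\theta/2$. Since $\zeta$ is small,
\begin{equation}\label{eq:moderate}
\rho(p)\le101r,\qquad\theta\le202r.
\end{equation}
For small $c_0$, the error terms $C\zeta\theta$ are then less than $\omega_s/4$. If $\ell$ is $A_l$ or $W_l$ with $l>i$, this argument applies by \eqref{eq:later}. But then \eqref{eq:front}, \eqref{eq:later} and $u_i\le\omega_s/2$ give $\ell(p)<\rho(p)$, a contradiction.

By Steps 2 and 3, every piece active at $p$ is either a piece of $h_i^1$ or one of the pieces $H_{s',W_i}$ with $s'\le s$.

\emph{Step 4: claim (ii).} By Lemma~\ref{le:active}.\textit{(iv)}, some $H_{s',W_i}$ with $s'\le s$ is active. If $s'<s$, Lemma~\ref{le:active}.\textit{(ii)} gives $h(p)\ge5000r^2$, which contradicts $f(y)\le500r^2$. So $h(p)=H_{s,W_i}(p)$, and $\theta\le Cr$. The gradient of $H_{s,W_i}$ has norm at most $CBr$ on the segment from $p$ to $y$. The claim now follows from \eqref{eq:move} and \eqref{eq:fh}.

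\emph{Step 5: claim (iii).} Now \eqref{eq:dormant} also holds for $a_i$, so
\[
|A_i(p)-\lambda_i|\le C\zeta\theta,\qquad W_i(p)\le\lambda_i-\sigma u_i+C\zeta\theta.
\]
If a piece with the form $A_i$ or $W_i$ is active, then \eqref{eq:moderate} holds. Since $\sigma u_i\ge\omega_s$, we then have $W_i(p)<A_i(p)$. So no piece with the form $W_i$ is active, and $f$ agrees with $f_i^1$ at $y$ by Lemma~\ref{le:active}.\textit{(iv)}.

If $f$ and $f_i^0$ do not agree at $y$, then some $H_{s',A_i}$ with $s'\le s$ is active. By Lemma~\ref{le:active}.\textit{(i)} and \eqref{eq:moderate}, we have $6r_{s'}\le101r$, so $s'=s$. The same two results give $\|p-o_s\|\le11.1r$. Therefore
\[
h(p)=\nu\|p-o_s\|^2+rA_i(p)-10r^2\le215r^2.
\]
Both bounds in claim \textit{(iii)} now follow from \eqref{eq:fh}.
\end{proof}

\end{document}
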